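\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title{On the optimal kinetic limit and the blow-up threshold\\ for a particle coalescing with Poisson obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{coalescing tagged particle} (CTP) model of Nota and Vel\'azquez, in which a moving ball absorbs the obstacles of a Poisson field. They derived its kinetic equation when the obstacle volumes have a moment of order $\gamma>2$. We show that a finite first moment is necessary and sufficient. If the obstacles overlapping the initial ball are removed, the condition becomes a finite moment of order $2/3$. Convergence holds in total variation on path space, and we determine the error up to numerical constants. We also prove, for every volume distribution with finite mean, that the dynamics is almost surely global when the volume fraction $\rho$ is less than one and blows up when $\rho>1$. At $\rho=1$ both behaviours occur, and they are separated by the tail exponent $3/2$. For $\rho<1$ the radius grows linearly, at $(1-\rho)^{-1}$ times the speed predicted by the kinetic equation.
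\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is a ball that travels through a random field of spherical obstacles in $\R^3$ and grows by absorbing those it touches. We determine for which distributions of obstacle volumes this motion has a kinetic limit, how accurate the limit is, and at which volume fraction the motion ceases to exist for all times.

\medskip

The problem originates in Smoluchowski's theory of coagulation in a shear flow \cite{Sm}. Nota and Vel\'azquez \cite{NV} introduced the following linear version, called the CTP model. The obstacles have Poisson centres of unit intensity and volumes $\phi v_j$, where the $v_j$ are independent with law $G$. The tagged particle moves with velocity $U\phi^{-2/3}e_1$. On contact, it and the obstacles it touches are replaced by one ball with the same total volume and centre of mass. The new ball may overlap further obstacles, so a single collision can start a cascade. We write
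\[
M_\gamma=\int v^\gamma\,G(dv),\qquad \bar G(a)=G((a,\infty)),\qquad \rho=\phi M_1 .
\]
Thus $\rho$ is the volume fraction, with overlaps counted according to their multiplicity.

Two main theorems are proved in \cite{NV}. The first \cite[Theorem 2.4]{NV} derives a linear coagulation equation as $\phi\to0$, provided that $M_\gamma<\infty$ for some $\gamma>2$. The authors suggest that $\gamma>1$ might be enough. The equation itself makes sense as soon as $M_{2/3}<\infty$. Niethammer, Nota, Throm and Vel\'azquez \cite{NNTV} found self-similar behaviour for densities $G(v)\sim v^{-\sigma}$ with $5/3<\sigma<2$, whereas the derivation in \cite{NV} needs $\sigma>3$. The second theorem \cite[Theorem 2.6]{NV} gives almost sure global existence of the particle dynamics if $G$ has compact support and $\phi$ is small enough. We know of no later improvement of either theorem.

\medskip

Our results, stated precisely in Section \ref{ss:main}, are the following.
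\begin{itemize}
\item The kinetic limit holds if and only if $M_1<\infty$. If the obstacles overlapping the initial ball are removed, it holds if and only if $M_{2/3}<\infty$, a range that includes the laws studied in \cite{NNTV}. In both cases we give matching upper and lower bounds for the total variation distance between the laws of the trajectories.
\item For every $G$ with $M_1<\infty$, the dynamics is global if $\rho<1$ and blows up if $\rho>1$. If $\rho=1$ and $\bar G(a)\asymp a^{-\gamma}$ for large $a$, it blows up exactly when $\gamma>3/2$.
\item For every $\rho<1$ the rescaled radius satisfies $R(t)/t\to UM_1/(4(1-\rho))$ almost surely. The cubic growth of the volume was previously known only for the limit equation \cite[Theorem 4.3]{NV}.
\end{itemize}

\medskip

A finite mean volume is also the condition under which the Boolean model has a subcritical phase, by a theorem of Gou\'er\'e \cite{Go}. The threshold $\rho=1$, however, does not come from percolation. It does not depend on $G$, and for equal spheres percolation is found numerically to begin near $\rho=0.34$ \cite{LZ}. The mechanism is a balance of moments of inertia. Because mergers preserve the centre of mass, the absorbed obstacles, in their original positions, are on average no farther from the centre than the points of the ball that they form, up to controlled errors. For a very large ball this is impossible if the obstacles have density less than one. Quadratic weights have been used in a similar spirit for internal aggregation by Levine and Peres \cite{LeP}.

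A threshold at density one was recently proved by Cai, Procaccia and Zhang \cite{CPZ} for the pool model, in which a disc with fixed centre absorbs randomly walking points of unit mass. There the cascades can be compared with Galton--Watson processes, and there is no explosion at the critical density. In the CTP model the centre moves, the successive balls are not nested, and the critical case has a different answer.

\medskip

For Brownian particles, nonlinear coagulation equations were derived in \cite{LN,HR}. Our proof of the kinetic limit belongs instead to the theory of the Lorentz gas \cite{Ga,Sp,BBS}; see \cite{DN} for a recent inelastic variant. As in \cite{NV}, it uses Gallavotti's change of variables. Comparing whole trajectories with those of the limiting Markov process is also a known strategy \cite{MS,LT}. What we add is an exact formula for the likelihood ratio of the CTP model, whose terms can be estimated along each trajectory with no truncation of the volumes.

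\medskip

Section \ref{s:model} defines the model and states the results. The kinetic limit is proved in Section \ref{s:kin}, and Section \ref{s:limit} supplies the facts we need about the limit equation. Section \ref{s:wp} locates the blow-up threshold, and Section \ref{s:long} proves the growth law. The Appendix contains three estimates on the distribution of obstacle volume in space.

\section{The particle model and main results}\label{s:model}

\subsection{The CTP model}

We measure lengths in units of $\phi^{1/3}$. Let $G$ be a probability measure on $(0,\infty)$ and put $\nu=dx\,G(dv)$. Under $\PP$, the configuration $\omega=\{(x_j,v_j)\}$ is a Poisson process of intensity $\phi\nu$ on $\R^3\times(0,\infty)$. The letters $r,r_j,R,\dots$ always denote the radii of balls with volumes $v,v_j,V,\dots$ Balls $B(x,r)$ are closed, and $B_L=B(0,L)$. The obstacle $(x_j,v_j)$ occupies $B(x_j,r_j)$.

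The tagged particle occupies $B(X,R)$. It starts at $X_0=Y_0\in\R^3$ with volume $V_0\ge0$. We write
\[
s=Ut/\phi,\qquad X=Y+se_1 .
\]
Its motion follows two rules.
\begin{itemize}
\item[1)] \emph{Flight.} While the ball meets no remaining obstacle, $Y$ and $V$ are constant.
\item[2)] \emph{Merger.} If the set $J$ of remaining obstacles that meet the ball is not empty, they are removed and $(X,V)$ is instantly replaced by $(X',V')$, where
\begin{equation}\label{merge}
V'=V+\sum_{j\in J}v_j,\qquad V'X'=VX+\sum_{j\in J}v_jx_j .
\end{equation}
This step is repeated as long as it applies.
\end{itemize}
A \emph{cascade} is the sequence of mergers that take place at one instant. By a \emph{state} we mean any value taken by $(X,V)$, including those in the middle of a cascade. States are ordered chronologically. A state is \emph{free} if its ball meets no remaining obstacle. The value of the trajectory at a given time is the free state reached after all the mergers at that time.

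The next estimate was proved for binary collisions in \cite[Lemma A.2]{NV}.

\begin{lemma}\label{l:disp}
If the state $(Y_1,V_1)$ precedes the state $(Y_2,V_2)$, then $|Y_2-Y_1|\le6(R_2-R_1)$. In particular every state satisfies $|X|\le|X_0|+s+6R$.
\end{lemma}

\begin{proof}
It suffices to consider one merger. Since $|x_j-X|\le R+r_j\le2R'$ for $j\in J$,
\[
|X'-X|\le2R'\,\frac{V'-V}{V'}=2\,\frac{R'^3-R^3}{R'^2}\le6(R'-R).\qedhere
\]
\end{proof}

Suppose that each bounded set meets only finitely many obstacles. Then either the rules define the motion for all times, and we call it \emph{global}, or they produce infinitely many mergers up to some $s_*<\infty$, and we say that it \emph{blows up}. In the second case $R\to\infty$ along the mergers, because otherwise the ball would stay in a bounded set by Lemma \ref{l:disp}.

This finiteness condition holds $\PP$-almost surely if $M_1<\infty$. We also consider the law $\PP^\circ$ obtained from $\PP$ by deleting the obstacles that meet the initial ball. When $M_1<\infty$, this is $\PP$ conditioned on the absence of initial overlaps. Under $\PP^\circ$, the mean number of obstacles meeting $B(X_0,L)$, $L\ge R_0$, is
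\[
\frac{4\pi\phi}3\int\big[(L+r)^3-(R_0+r)^3\big]G(dv).
\]
The terms $r^3$ cancel, so $M_{2/3}<\infty$ suffices in this case.

\subsection{Binary collisions and the limit process}

If a flight ends with the absorption of a single obstacle, centred at $X+(R+r)n$ with $n\in S^2$, then
\begin{equation}\label{jump}
(Y,V)\longmapsto(Y',V')=\Big(Y+\frac{v}{V+v}(R+r)\,n,\;V+v\Big).
\end{equation}
The limit process performs these jumps at the rate
\[
k(V;dv,dn)=U(R+r)^2(n\cdot e_1)_+\,dn\,G(dv),
\]
where $dn$ is surface measure. Its total jump rate and its generator are
\[
\lambda(V)=\pi U\int(R+r)^2G(dv),\qquad
\mathcal C\Psi(Y,V)=\int\big[\Psi(Y',V')-\Psi(Y,V)\big]\,k(V;dv,dn).
\]
We denote its law by $\QQ$. The kinetic equation of \cite{NV} is $\partial_tf=\mathcal C^*f$. A \emph{solution} is a measurable family of finite measures $f(t)$ on $\R^3\times[0,\infty)$, with mass locally bounded in $t$, such that
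\begin{equation}\label{kinetic}
\int\Psi\,df(t)=\int\Psi\,df_0+\int_0^t\!\int\mathcal C\Psi\,df(t')\,dt'
\qquad\text{for all }\Psi\in C_c(\R^3\times[0,\infty)).
\end{equation}
If $M_{2/3}<\infty$, the limit process does not explode, and its one-time laws form the unique solution of \eqref{kinetic}; see Proposition \ref{p:limit}.

\subsection{Main results}\label{ss:main}

Fix $(Y_0,V_0)$ and $T>0$. Consider the trajectory $(Y(t),V(t))_{0\le t\le T}$ of the CTP model, replaced by a cemetery point if it is not defined on all of $[0,T]$. Let $d_\phi(T)$ and $d^\circ_\phi(T)$ be the total variation distances from its law, under $\PP$ and $\PP^\circ$ respectively, to the law of the limit process on $[0,T]$ with the same initial datum. Here total variation distance means the largest difference between the probabilities of an event. Set
\[
W_T=\frac{4\pi}3\int(R(T)+r)^3\,G(dv),\qquad
W^\circ_T=\frac{4\pi}3\int\big[(R(T)+r)^3-(R_0+r)^3\big]G(dv).
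\]
With a constant $C_G$ that depends only on $M_{2/3}$, we have
\begin{equation}\label{Wsize}
V(T)+M_1\le W_T\le4(V(T)+M_1),\qquad V(T)-V_0\le W_T^\circ\le C_G(1+V(T)).
\end{equation}

\begin{theorem}\label{t:kin}
There are numerical constants $c,C>0$ such that, for all $G$, all $\phi,U,T>0$ and every initial datum,
\begin{align*}
c\,\EQ[1\wedge\phi W_T]\le d_\phi(T)&\le C\,\EQ[1\wedge\phi W_T]&&\text{if }M_1<\infty,\\
c\,\EQ[1\wedge\phi W^\circ_T]\le d^\circ_\phi(T)&\le C\,\EQ[1\wedge\phi W^\circ_T]&&\text{if }M_{2/3}<\infty.
\end{align*}
\end{theorem}

Now let the initial datum have an arbitrary law $f_0$. Let $f_\phi(t)$ and $f^\circ_\phi(t)$ be the resulting sub-probability laws of $(Y(t),V(t))$ under $\PP$ and $\PP^\circ$, and let $f$ solve \eqref{kinetic}.

\begin{corollary}\label{c:kin}
As $\phi\to0$ the following statements hold.
\begin{itemize}
\item[(i)] If $M_1<\infty$, then $f_\phi(t)\to f(t)$ in total variation, uniformly on bounded time intervals. If $M_{2/3}<\infty$, the same is true of $f^\circ_\phi$.
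\item[(ii)] Fix $T$ and the initial datum. If $M_\gamma<\infty$ with $2/3<\gamma\le5/3$, then $d_\phi^\circ(T)=O(\phi^{\gamma-2/3})$. The same is true of $d_\phi(T)$ if also $\gamma\ge1$. For $\gamma=5/3$ both distances are of exact order $\phi$.
\item[(iii)] Fix the initial datum, assume $M_1<\infty$, and let $T$ depend on $\phi$. Then each of the two distances tends to zero if and only if $\phi T^3\to0$.
\end{itemize}
\end{corollary}

\begin{remark}
Both moment conditions in (i) are necessary. If $M_1=\infty$, then under $\PP$ the number of obstacles with $v\ge1$ that contain $X_0$ is Poisson with infinite mean. The volume then becomes infinite at time zero, for every $\phi>0$. If $M_{2/3}=\infty$, then $\lambda\equiv\infty$, and under $\PP^\circ$ a flight of any positive length would meet infinitely many obstacles with $v\ge1$.
\end{remark}

The other two theorems concern a fixed value of $\phi$.

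\begin{theorem}\label{t:wp}
Assume $M_1<\infty$. Each of the following statements holds $\PP$-almost surely, simultaneously for all initial data.
\begin{itemize}
\item[(i)] If $\rho<1$, the motion is global.
\item[(ii)] If $\rho>1$, the motion blows up, and it ends with an infinite cascade.
\item[(iii)] If $\rho=1$ and $M_{3/2}<\infty$, the conclusion of (ii) holds.
\item[(iv)] If $\rho=1$ and $\limsup_{a\to\infty}a^{3/2}\bar G(a)>0$, the motion is global.
\end{itemize}
\end{theorem}

\begin{remark}
The only case that we leave undecided is that in which $\rho=1$, $M_{3/2}=\infty$ and $\bar G(a)=o(a^{-3/2})$. The proof of (i) is deterministic and applies to every configuration with an asymptotic volume density less than one, periodic ones included; see Proposition \ref{p:sub}.
\end{remark}

\begin{theorem}\label{t:growth}
Assume $\rho<1$ and put $q=\sqrt{1-\rho}$. Then $\PP$-almost surely, for all initial data,
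\[
\lim_{t\to\infty}\frac{R(t)}t=\frac{UM_1}{4(1-\rho)},\qquad
\lim_{t\to\infty}\frac{Y(t)}t=\frac{UM_1}{4(1-\rho)}\,\frac{1+3q}{1+q}\,e_1 .
\]
\end{theorem}

\section{Proof of the kinetic limit (Theorem \ref{t:kin})}\label{s:kin}

Throughout this section $M_{2/3}<\infty$, and statements about $\PP$ also assume $M_1<\infty$.

\subsection{The likelihood of a binary trajectory}

A trajectory on $[0,T]$ is \emph{binary} if its value at time zero is $(Y_0,V_0)$ and it is constant except for finitely many jumps of the form \eqref{jump} with $n\cdot e_1>0$. It is described uniquely by the jump times $0<t_1<\dots<t_m\le T$ and the marks $(v_k,n_k)$. We write $V_k$ for the volume after the $k$-th jump. The law $\QQ$ is concentrated on binary trajectories, and on those with $m$ jumps it equals
\begin{equation}\label{Q}
\exp\Big(-\int_0^T\lambda(V(t))\,dt\Big)\prod_{k=1}^m k(V_{k-1};dv_k,dn_k)\,dt_k .
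\end{equation}

To each binary trajectory we attach the moving ball with centre $X(t)=Y(t)+\phi^{-1}Ute_1$. It has two states at each jump time. The obstacles that touch a state form the set
\[
K(X,V)=\{(x,v):|x-X|\le R+r\}.
\]
Let $K_0$ be this set for the initial state, and let $K_k^-$ and $K_k^+$ be the sets for the states before and after the $k$-th jump. Let $S(t)$ be the union of the sets $K$ over the states with time less than $t$, and let $S$ be their union over all states up to time $T$. The obstacle responsible for the $k$-th jump is
\[
z_k=(x_k,v_k),\qquad x_k=X(t_k-)+(R_{k-1}+r_k)n_k .
\]
We call this jump \emph{forbidden} if $z_k\in S(t_k)$, since the obstacle would then have been absorbed earlier. Let $N_t$ count the forbidden jumps up to time $t$. Under $\QQ$, the compensator of $N$ is the continuous process
\[
A_t=\int_0^t dt'\int\one\big\{(X(t')+(R(t')+r)n,\,v)\in S(t')\big\}\,k(V(t');dv,dn).
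\]
Finally we set
\[
F=\sum_{k=1}^m\nu\big(K_k^+\setminus(S(t_k)\cup K_k^-)\big),\qquad Z=\one\{N_T=0\}\,e^{A_T}.
\]
Thus $F$ measures the obstacles that would be touched for the first time as the result of a jump.

\begin{proposition}\label{p:dens}
Under $\PP^\circ$, the restriction of the law of the CTP trajectory to binary trajectories has density $Ze^{-\phi F}$ with respect to $\QQ$. Under $\PP$ the same holds with $F+\nu(K_0)$ in place of $F$.
\end{proposition}

\begin{proof}
We use the multivariate Mecke formula \cite[Theorem 4.4]{LP}: for a Poisson process $\omega$ of intensity $\Lambda$ and a measurable $g\ge0$,
\[
\EE\sum_{z_1,\dots,z_m\in\omega\ \mathrm{distinct}}g(z_1,\dots,z_m,\omega\setminus\{z_1,\dots,z_m\})
=\int\EE\,g(z_1,\dots,z_m,\omega)\,d\Lambda^{\otimes m}.
\]

We first check that, almost surely, the absorption of two or more obstacles at one positive time does not produce a jump of the form \eqref{jump}. List the obstacles $z_1,\dots,z_l$ absorbed up to and including that time in order of absorption, and fix their grouping into mergers and cascades. There are countably many choices of $l$ and of the grouping. The time in question is determined by $z_1,\dots,z_{l-1}$. When these and $v_l$ are fixed, the jump of $V$ is fixed and the jump of $Y$ is an invertible affine function of $x_l$. In \eqref{jump}, the jump of $V$ determines the length of the jump of $Y$. This confines $x_l$ to a sphere, so the event has probability zero by the Mecke formula.

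Apart from this null event, a given binary trajectory is realised exactly when $N_T=0$, the obstacles $z_1,\dots,z_m$ belong to $\omega$, and no other point of $\omega$ lies in $S$. Along a single flight and for fixed $v$, the map $(t,n)\mapsto x=X(t)+(R+r)n$ is injective on $\{n\cdot e_1>0\}$, and
\begin{equation}\label{jac}
\phi\,dx\,G(dv)=k(V;dv,dn)\,dt .
\end{equation}
We apply the Mecke formula and make this change of variables successively for $x_1,\dots,x_m$. Under $\PP^\circ$ the resulting measure is
\begin{equation}\label{P}
\one\{N_T=0\}\,e^{-\phi\nu(S\setminus K_0)}\prod_{k=1}^mk(V_{k-1};dv_k,dn_k)\,dt_k .
\end{equation}

Each point of $S\setminus K_0$ is touched for the first time either in a flight or as the result of a jump. Points of the second kind have measure $F$. By \eqref{jac}, $\phi^{-1}\int_0^T\lambda(V(t))\,dt$ is the $\nu$-integral of the number of times a point enters $K$ during flights, and $\phi^{-1}A_T$ is the contribution of the entrances that are not first contacts. Tangential contacts form a null set. Hence
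\[
\phi\,\nu(S\setminus K_0)=\int_0^T\lambda(V(t))\,dt-A_T+\phi F .
\]
Dividing \eqref{P} by \eqref{Q} gives the result. Under $\PP$ the set $K_0$ must also contain no obstacle, which gives the additional factor $e^{-\phi\nu(K_0)}$.
\end{proof}

\subsection{Geometry of the swept region}

\begin{lemma}\label{l:geom}
There is a numerical constant $c>0$ such that every binary trajectory satisfies
\[
c\,W_T^\circ\le F\le21\,W_T^\circ,\qquad A_T\le21\,\phi\,W_T^\circ .
\]
\end{lemma}

\begin{proof}
Put $\delta_k=R_k-R_{k-1}$ and $I_k=4\pi\delta_k\int(R_k+r)^2G(dv)$. For $0\le\delta\le b$ we have $b^2\delta\le b^3-(b-\delta)^3\le3b^2\delta$. Therefore
\[
W_T^\circ\le\sum_kI_k\le3W_T^\circ .
\]
By Lemma \ref{l:disp}, the centre moves by at most $6\delta_k$ in the $k$-th jump. For fixed $v$, the section of $K_k^+\setminus K_k^-$ therefore lies in a spherical shell of outer radius $R_k+r$ and thickness at most $7\delta_k$. The section of $K_k^-$ has smaller volume than that of $K_k^+$. It follows that
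\begin{equation}\label{symdiff}
\nu(K_k^-\setminus K_k^+)\le\nu(K_k^+\setminus K_k^-)\le7I_k .
\end{equation}
This proves the upper bound for $F$.

To estimate $A_T$, suppose that $z=(x,v)\in S(t)$ enters $K$ at a time $t$ inside a flight, so that $(x-X(t))\cdot e_1>0$. Consider the last earlier state that touches $z$. The coordinate $X\cdot e_1$ never decreases along a binary trajectory, so $(x-X)\cdot e_1>0$ in that state too. A flight would then bring the centre closer to $x$. Hence contact was lost in a jump, and $z\in K_k^-\setminus K_k^+$ for some $k$. Different entrances of $z$ give different values of $k$. By \eqref{jac} we obtain $A_T\le\phi\sum_k\nu(K_k^-\setminus K_k^+)$, and \eqref{symdiff} gives the bound for $A_T$.

For the lower bound, let $\Gamma$ be the set of $n\in S^2$ with $n\cdot e_1>0$ and $|n-(n\cdot e_1)e_1|\le1/12$. Consider the support function $H(n)=X\cdot n+R$ of the ball. An obstacle that touches the ball satisfies $x\cdot n\le H(n)+r$. For $n\in\Gamma$, the value $H(n)$ increases during flights. In the $k$-th jump it increases by at least $\delta_k-6\delta_k/12=\delta_k/2$, since the displacement has a nonnegative $e_1$-component. Consequently the obstacles with
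\[
x=X(t_k)+\tau n,\qquad n\in\Gamma,\qquad R_k+r-\delta_k/2<\tau\le R_k+r,
\]
belong to $K_k^+$ and touch no earlier state. Since $\tau\ge(R_k+r)/2$, they have measure at least $|\Gamma|I_k/(32\pi)$. Summing over $k$ completes the proof.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t:kin}}

By Proposition \ref{p:dens},
\begin{equation}\label{tv}
d_\phi^\circ(T)=\EQ\big[(1-Ze^{-\phi F})_+\big].
\end{equation}
Since $A_T\ge0$, this is at most $\QQ(N_T\ge1)+\EQ[1\wedge\phi F]$. Stopping $N-A$ when $A$ reaches the value one gives
\[
\QQ(N_T\ge1)\le\QQ(A_T\ge1)+\EQ[1\wedge A_T]\le2\,\EQ[1\wedge A_T].
\]
The upper bound now follows from Lemma \ref{l:geom}.

The process $\one\{N_t=0\}e^{A_t}$ is the stochastic exponential of the local martingale $A-N$. It is nonnegative, hence a supermartingale, and so $\EQ Z\le1$. From \eqref{tv} we obtain both $d^\circ_\phi(T)\ge\QQ(N_T\ge1)$ and
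\[
d^\circ_\phi(T)\ge1-\EQ[Ze^{-\phi F}]\ge\EQ\big[Z(1-e^{-\phi F})\big]\ge\EQ\big[\one\{N_T=0\}(1-e^{-\phi F})\big].
\]
Adding the two inequalities yields
\[
2d^\circ_\phi(T)\ge\EQ[1-e^{-\phi F}]\ge\tfrac12\,\EQ[1\wedge\phi F],
\]
and Lemma \ref{l:geom} gives the lower bound. For $d_\phi(T)$ we repeat the argument with $F+\nu(K_0)$ in place of $F$, and use $W_T=W_T^\circ+\nu(K_0)$. \qed

\section{Analysis of the limit equation}\label{s:limit}

\subsection{Well-posedness, moments and growth}

\begin{proposition}\label{p:limit}
Assume $M_{2/3}<\infty$.
\begin{itemize}
\item[(i)] The limit process does not explode. When it is started from $f_0$, its one-time laws form the unique solution of \eqref{kinetic}.
\item[(ii)] If $M_\gamma<\infty$ with $2/3<\gamma\le5/3$, then $\EQ[V(T)^{\gamma-2/3}]<\infty$ for every $T$ and every deterministic initial datum.
\item[(iii)] If $M_1<\infty$, then $R(t)/t\to UM_1/4$ almost surely under $\QQ$.
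\end{itemize}
\end{proposition}

\begin{proof}
(i) After one jump we have $V>0$. Jumps with $v>V$ occur at a rate of at most $CUM_{2/3}$, so only finitely many of them occur in a bounded time. The other jumps increase $\log V$ at a mean rate of at most
\[
CU\int_{v\le V}V^{2/3}\,\frac vV\,G(dv)\le CUM_{2/3}.
\]
Thus $V$ is almost surely bounded on $[0,T\wedge\zeta)$, where $\zeta$ is the explosion time. Since $\lambda$ is locally bounded, $\zeta=\infty$. Dynkin's formula gives \eqref{kinetic}.

For any solution, a monotone class argument extends \eqref{kinetic} to bounded measurable functions that vanish for $V\ge L$. Volumes only increase, so $\mathcal C$ maps this space into itself, with norm at most $2\lambda(L)$. By Gronwall's inequality two solutions agree on $\{V<L\}$, for every $L$.

(ii) Let $p=\gamma-2/3$, $m=\gamma\wedge1$ and $\Psi(V)=(1+V)^p$. Since $p\le m\le1$, the increment $\Psi(V+v)-\Psi(V)$ is bounded both by $v^p$ and by $(1+V)^{p-m}v^m$. As $m\ge2/3$,
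\[
\mathcal C\Psi\le CU\big(V^{2/3}(1+V)^{p-m}M_m+M_\gamma\big)\le C'\Psi .
\]
Hence $e^{-C't}\Psi(V(t))$ is a nonnegative supermartingale.

(iii) The strong law gives $V_k\sim M_1k$, and so $\lambda(V_k)\sim\pi UR_k^2$. We have $t_k=\sum_{j<k}E_j/\lambda(V_j)$ with independent standard exponential variables $E_j$. The strong law for the $E_j$ and a summation by parts give $t_k\sim3k/(\pi UR_k^2)\sim4R_k/(UM_1)$. Since $t_{k+1}/t_k\to1$, the claim follows.
\end{proof}

Part (iii) is a version of \cite[Theorem 4.3]{NV} under a weaker hypothesis; the argument is sketched in the introduction of \cite{NNTV}.

\subsection{Proof of Corollary \ref{c:kin}}

By \eqref{Wsize} and Proposition \ref{p:limit}(i), $W_T$ and $W_T^\circ$ are almost surely finite under the respective hypotheses. Theorem \ref{t:kin} and dominated convergence show that the distances tend to zero for each initial datum. Integrating against $f_0$ proves (i).

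The upper bounds in (ii) follow from $1\wedge x\le x^{\gamma-2/3}$ and Proposition \ref{p:limit}(ii). For $\phi\le1$ both distances are at least $c\,\phi\,\EQ[1\wedge W_T^\circ]$, and this expectation is positive. Part (iii) follows from Theorem \ref{t:kin}, \eqref{Wsize} and Proposition \ref{p:limit}(iii). \qed

\section{Global well-posedness and blow-up for the CTP model}\label{s:wp}

From now on $\phi$ is fixed, $M_1<\infty$, and we use $s$ as the time variable. Let
\[
\mu=\sum_jv_j\delta_{x_j}.
\]
A configuration with locally finite centres \emph{has density} $\rho$ if $L^{-3}\mu(LQ)\to\rho|Q|$ as $L\to\infty$, for every box $Q$ with sides parallel to the axes. By Lemma \ref{l:lln}, almost every Poisson configuration has density $\phi M_1$, and every configuration of finite density $\rho$ satisfies
\begin{equation}\label{lln}
\sup_{E\subset B_L\ \mathrm{convex}}\big|\mu(E)-\rho|E|\big|=o(L^3),\qquad
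\max\{r_j:B(x_j,r_j)\cap B_L\ne\emptyset\}=o(L).
\end{equation}
We first prove a deterministic inequality, which gives global existence. We then obtain blow-up by showing that a large ball cannot be in a free state.

\subsection{An inequality for the moment of inertia}

Consider two states $(X_1,V_1)$ and $(X_2,V_2)$ in chronological order, at times $s_1\le s_2$, with balls $B^1$ and $B^2$. Let $J$ be the set of obstacles absorbed between them, and put
\[
\ell=s_2-s_1,\qquad u(x)=R_2^2-|x-X_2|^2,\qquad D=\int_{B^2}u\,dx-\int_{B^1}u\,dx .
\]

\begin{lemma}\label{l:inertia}
We have
\begin{equation}\label{inertia}
D\le\sum_{j\in J}v_ju(x_j)+3R_2\sum_{j\in J}v_jr_j+2V_2\,\ell\,\big(\ell+6(R_2-R_1)\big).
\end{equation}
Moreover,
\begin{equation}\label{Dlow}
D\ge\Big(\frac25V_2-V_1\Big)R_2^2,\qquad D\ge\int_{\R^3\setminus B^1}u_+\,dx,\qquad D\ge\frac3{32}V_2(R_2-R_1)^2 .
\end{equation}
\end{lemma}

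\begin{proof}
For an intermediate state define
\[
\Phi(X,V)=\int_{B(X,R)}u\,dx=V\big(R_2^2-|X-X_2|^2\big)-\tfrac35VR^2 .
\]
During a flight, Lemma \ref{l:disp} gives
\[
\frac{d\Phi}{ds}=2V(X_2-X)\cdot e_1\le2V_2\big(\ell+6(R_2-R_1)\big).
\]
In a merger \eqref{merge}, the quantity
\[
V|X-y|^2+\sum v_j|x_j-y|^2-V'|X'-y|^2
\]
does not depend on $y\in\R^3$, because volume and centre of mass are conserved. Comparing $y=X_2$ with $y=X$, we find
\[
\Phi(X',V')-\Phi(X,V)-\sum v_ju(x_j)=\sum v_j|x_j-X|^2-V'|X'-X|^2-\tfrac35\big(V'R'^2-VR^2\big).
\]
The derivative of $\frac35VR^2$ with respect to $V$ is $R^2$, so $\frac35(V'R'^2-VR^2)\ge R^2\sum v_j$. Since $|x_j-X|\le R+r_j$, the right side is at most $\sum v_jr_j(2R+r_j)\le3R_2\sum v_jr_j$. Adding the contributions of all flights and mergers gives \eqref{inertia}.

The first bound in \eqref{Dlow} follows from $\int_{B^2}u=\frac25V_2R_2^2$ and $u\le R_2^2$. The second holds because $B^2=\{u\ge0\}$. For the third, the formula for $\Phi$ gives
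\[
D=V_1|X_2-X_1|^2+4\pi\int_{R_1}^{R_2}(R_2^2-y^2)\,y^2\,dy .
\]
For $y\ge(R_1+R_2)/2$ the integrand is at least $R_2^3(R_2-y)/4$. Thus $D\ge\frac\pi8R_2^3(R_2-R_1)^2$, which is the claim.
\end{proof}

We shall estimate the first sum in \eqref{inertia} by means of the identity
\begin{equation}\label{cake}
u_+(x)=\int_0^{R_2^2}\one\{x\in B(X_2,\sqrt y)\}\,dy .
\end{equation}

\subsection{There is no blow-up when $\rho<1$}

\begin{proposition}\label{p:sub}
In a configuration of density $\rho<1$, the motion is global for every initial datum, and $R(s)=O(s)$ as $s\to\infty$.
\end{proposition}

\begin{proof}
If either assertion fails, there is a sequence of states $(X_2,V_2)$, at times $s_2$, with $R_2\to\infty$ and $s_2/R_2\to0$. Apply Lemma \ref{l:inertia} with the initial state as the first state. Far enough along the sequence, Lemma \ref{l:disp} shows that all the balls up to the second state lie in $B_{8R_2}$. By \eqref{lln} the absorbed obstacles have radii $o(R_2)$. Their total volume is at most $V_2$, so the last two terms of \eqref{inertia} are $o(R_2^5)$. By \eqref{lln} and \eqref{cake},
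\[
\sum_{j\in J}v_ju(x_j)\le\int u_+\,d\mu=\tfrac25\rho V_2R_2^2+o(R_2^5).
\]
The first bound in \eqref{Dlow} now gives $(1-\rho)V_2R_2^2\le o(R_2^5)$, which is false.
\end{proof}

\subsection{A global motion grows at least linearly with probability one}

Fix $v_*>0$ with $G([v_*,\infty))>0$. Let $\tilde\mu=\sum_{v_j\ge v_*}v_j\delta_{x_j}$, and let $\tilde\rho=\phi\int_{v\ge v_*}v\,G(dv)>0$.

\begin{lemma}\label{l:lower}
Almost surely, every global motion satisfies $\liminf_{s\to\infty}R(s)/s>0$.
\end{lemma}

\begin{proof}
There is $c>0$ such that, almost surely, for all large $L$,
\begin{equation}\label{box}
\tilde\mu(Q)\ge c|Q|
\end{equation}
for every axis-parallel box $Q\subset[-10L,10L]^3$ with $|Q|\ge\sqrt L$ and all sides at least $r_*/2$. Indeed, such a box contains one with vertices in $(r_*/8)\mathbb Z^3$ and volume at least $|Q|/8$. There are $O(L^6)$ of these lattice boxes. In each of them, the number of centres with $v_j\ge v_*$ is less than half its mean with probability at most $e^{-c'\sqrt L}$. The Borel--Cantelli lemma along the integers gives \eqref{box}.

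Write $\bar R=R+r_*$. Let $L$ be large and suppose that $\bar R(L)\le L$. Take $s<s'\le L$ with $\bar R(s')\le\frac{13}{12}\bar R(s)$. By Lemma \ref{l:disp}, $Y$ stays within $\bar R(s)/2$ of $Y(s)$ on $[s,s']$. Hence each point of the box
\[
Q=X(s)+[0,s'-s]\times\big[-\bar R(s)/4,\bar R(s)/4\big]^2\subset[-10L,10L]^3
\]
lies within distance $\bar R(s)$ of the centre at some time in $[s,s']$. Every obstacle with centre in $Q$ and volume at least $v_*$ has therefore been absorbed by time $s'$, so that $\tilde\mu(Q)\le V(s')\le C\bar R(s)^3$. If \eqref{box} applies to $Q$, this gives $s'-s\le C\bar R(s)$. If it does not apply, then $s'-s\le C\sqrt L$.

Now divide $[0,L]$ into the intervals on which
\[
(12/13)^{k+1}\bar R(L)<\bar R\le(12/13)^k\bar R(L),\qquad k\ge0.
\]
Since $\bar R\ge r_*$, only $O(\log L)$ of them are nonempty. Adding their lengths gives $L\le C\bar R(L)+C\sqrt L\log L$, and the lemma follows.
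\end{proof}

\subsection{Blow-up above the threshold and for light critical tails}

\begin{proposition}\label{p:super}
Suppose that $\rho>1$, or that $\rho=1$ and $M_{3/2}<\infty$. Then almost surely every motion ends with an infinite cascade at a finite time.
\end{proposition}

\begin{proof}
In a free state, every obstacle of $\omega$ that meets the ball has been absorbed. Therefore
\begin{equation}\label{free}
V\ge\mu(B(X,R))+\tilde\mu\big(B(X,R+r_*)\setminus B(X,R)\big).
\end{equation}
Fix $\kappa>0$ and let $R\to\infty$ with $|X|\le\kappa R$. If $\rho>1$, the right side of \eqref{free} is at least $(\rho-o(1))V$ by \eqref{lln}. If $\rho=1$ and $M_{3/2}<\infty$, then Lemma \ref{l:mz}, applied to $\mu$ and to $\tilde\mu$, shows that it is at least
\[
V+4\pi\tilde\rho\,r_*R^2-o(R^2).
\]
In both cases \eqref{free} fails. Thus, almost surely, for every $\kappa$ the free states with $|X|\le\kappa R$ have bounded radius.

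By Lemmas \ref{l:disp} and \ref{l:lower}, a global motion would have $R(s)\to\infty$ and $|X(s)|=O(R(s))$, which is impossible. Hence the motion blows up. Along its mergers $R\to\infty$, and eventually $|X|\le7R$. From some point on no state is free, so all the remaining mergers belong to one cascade.
\end{proof}

\subsection{Heavy tails prevent blow-up when $\rho=1$}

When the tail of $G$ is heavy, there are arbitrarily large regions that contain none of the very large obstacles. The density in such a region is slightly less than one, and we show that the deficit exceeds the error terms of Lemma \ref{l:inertia}.

\begin{proposition}\label{p:heavy}
Suppose that $\rho=1$ and $\limsup_{a\to\infty}a^{3/2}\bar G(a)>0$. Then almost surely every motion is global.
\end{proposition}

\begin{proof}
In this proof $c$ and $C$ denote positive constants that depend only on $G$.

\emph{Step 1: choice of scales.} Put $\eta(a)=a^{3/2}\bar G(a)$. There is a sequence $a_k\to\infty$ such that
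\[
\eta(a_k)\ge c,\qquad \eta(y)\le C\eta(a_k)\quad\text{for }y\le a_k .
\]
If $\eta$ is bounded, this is immediate from the hypothesis. Otherwise choose $a_k\le k$ with $\eta(a_k)\ge\frac12\sup_{y\le k}\eta(y)$. Write $a=a_k$ and $\eta=\eta(a_k)$. For $y\le a$ we have $\bar G(y)\le\min(M_1/y,\,C\eta y^{-3/2})$. Hence
\begin{equation}\label{trunc}
\begin{aligned}
\int_{v\le a}v^2\,G(dv)&\le\int_0^a2y\,\bar G(y)\,dy\le C\eta\,a^{1/2},\\
\int_{v\le a}v^{4/3}\,G(dv)&\le C\int_0^{\eta^2}y^{-2/3}dy+C\eta\int_{\eta^2}^\infty y^{-7/6}dy\le C\eta^{2/3}.
\end{aligned}
\end{equation}
For an integer $\kappa\ge1$ define $L=L_k$ and $\ep=\ep_k$ by
\[
L^3=\kappa/\bar G(a),\qquad \ep=\phi\int_{v>a}v\,G(dv).
\]
Then $L_k\to\infty$. Since $\ep\ge\phi\,a\,\bar G(a)$, we have
\begin{equation}\label{deficit}
\ep L^3\ge c\,\kappa\,a,\qquad \ep L\ge c\,\kappa^{1/3}\eta^{2/3}.
\end{equation}

\emph{Step 2: infinitely many scales have a deficit.} Let $\mu^a=\sum_{v_j\le a}v_j\delta_{x_j}$. Its mean density is $1-\ep$. Define
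\[
\xi_k=\frac1{\ep L^3}\sup_{B\subset B_{20L}}\big|\mu^a(B)-(1-\ep)|B|\big|
+\frac1{\ep L^4}\sum_{x_j\in B_{20L},\ v_j\le a}v_jr_j ,
\]
where the supremum is over balls. Lemma \ref{l:max}, \eqref{trunc} and \eqref{deficit}, together with $L^3\eta\,a^{1/2}=\kappa a^2$, give
\[
\EE\,\xi_k\le C\,\frac{(L^3\eta\,a^{1/2})^{1/2}}{\ep L^3}+C\,\frac{\eta^{2/3}}{\ep L}\le C_1\kappa^{-1/3},
\]
where $C_1$ depends only on $G$. Let $\chi_k$ be the indicator of the event that some obstacle with $v_j>a$ has its centre in $B_{20L}$. It is independent of $\xi_k$, and $\PP(\chi_k=0)=\exp(-\phi|B_{20}|\kappa)$. By Markov's inequality, $\PP(\xi_k+\chi_k\le2C_1\kappa^{-1/3})$ is bounded below uniformly in $k$. With positive probability, therefore,
\begin{equation}\label{liminf}
\liminf_{k\to\infty}\,(\xi_k+\chi_k)\le2C_1\kappa^{-1/3}.
\end{equation}
Since $a_k\to\infty$ and $\ep_kL_k^3\to\infty$, the left side does not change if the obstacles with centres in a bounded set are deleted. By Kolmogorov's zero--one law, \eqref{liminf} holds almost surely, for all integers $\kappa\ge1$.

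\emph{Step 3: blow-up cannot pass these scales.} Fix a configuration that satisfies \eqref{lln} and \eqref{liminf}, and suppose that some motion blows up at $s_*<\infty$. Take $\kappa$ with $3C_1\kappa^{-1/3}<1$, and then a large $k$ with $\xi_k\le3C_1\kappa^{-1/3}$ and $\chi_k=0$. Thus $\mu=\mu^a$ on $B_{20L}$.

Let $(X_2,V_2)$ be the first state with $R_2\ge L$. By Lemma \ref{l:disp}, all earlier balls lie in $B_{8L}$. By \eqref{lln}, the absorbed obstacles have centres in $B_{9L}$, and $V_2\le V_0+\mu(B_{9L})\le|B_{10L}|$. Hence $|X_2|\le9L$ and $L\le R_2\le10L$, so that $B^2\subset B_{20L}$.

Apply Lemma \ref{l:inertia} between the initial state and this one. By \eqref{cake} and the definition of $\xi_k$,
\[
\sum_{j\in J}v_ju(x_j)\le\tfrac25(1-\ep)V_2R_2^2+\xi_k\ep L^3R_2^2,\qquad \sum_{j\in J}v_jr_j\le\xi_k\ep L^4 .
\]
Then \eqref{inertia} and the first bound in \eqref{Dlow} give
\[
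\tfrac25\ep V_2R_2^2\le C\xi_k\ep L^5+C(1+V_0+s_*^2)L^4 .
\]
We divide by $\ep L^5$ and use \eqref{deficit} and $\eta\ge c$ to obtain $1\le C(1+V_0+s_*^2)\kappa^{-1/3}$. This is false for large $\kappa$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:wp}}

Part (i) follows from Lemma \ref{l:lln} and Proposition \ref{p:sub}. Parts (ii) and (iii) are Proposition \ref{p:super}, and part (iv) is Proposition \ref{p:heavy}. None of the exceptional sets depends on the initial datum. \qed

\section{Long time behaviour at positive volume fraction}\label{s:long}

Assume $\rho<1$. Fix a configuration of density $\rho$ for which the conclusion of Lemma \ref{l:lower} holds, and fix an initial datum. By that lemma and Proposition \ref{p:sub}, $R(s)\asymp s$ for large $s$. We consider
\[
X^L(s)=X(Ls)/L,\qquad R^L(s)=R(Ls)/L .
\]
We show that every limit of these functions solves a continuum problem, and then that this problem has only one solution.

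\subsection{Passage to a continuum problem}

\begin{lemma}\label{l:comp}
Every sequence $L\to\infty$ has a subsequence along which $(X^L,R^L)$ converges locally uniformly on $[0,\infty)$ to a Lipschitz pair $(\hat X,\hat R)$. This pair vanishes at $s=0$, and $\hat R(s)>0$ for $s>0$. With $\Sigma_s=\bigcup_{s'\le s}B(\hat X(s'),\hat R(s'))$, it satisfies
\begin{equation}\label{cont}
\hat V(s)=\rho|\Sigma_s|,\qquad \hat V(s)\hat X(s)=\rho\int_{\Sigma_s}x\,dx+e_1\int_0^s\hat V(s')\,ds' .
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<s<s'$ and apply Lemma \ref{l:inertia} to the free states at the times $Ls$ and $Ls'$. All the balls involved lie in $B_{CL}$, and $V_2\asymp L^3$. Since the first state is free, the obstacles in $J$ have their centres outside $B^1$. For a ball $B$, the set $B\setminus B^1$ is the difference of the convex sets $B$ and $B\cap B^1$. Thus \eqref{lln}, \eqref{cake} and the second bound in \eqref{Dlow} give
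\[
\sum_{j\in J}v_ju(x_j)\le\int_{\R^3\setminus B^1}u_+\,d\mu\le\rho D+o(L^5).
\]
The second term of \eqref{inertia} is $o(L^5)$. By the third bound in \eqref{Dlow},
\[
\tfrac3{32}(1-\rho)(R_2-R_1)^2\le2\ell\big(\ell+6(R_2-R_1)\big)+o(L^2),\qquad \ell=L(s'-s).
\]
Hence $\limsup_{L\to\infty}(R^L(s')-R^L(s))\le C_\rho(s'-s)$, where $C_\rho$ depends only on $\rho$.

Choose a subsequence along which $(X^L,R^L)$ converges at all rational times. By the last estimate, Lemma \ref{l:disp} and $R(s)\asymp s$, the limit extends to a Lipschitz pair that vanishes at zero and has $\hat R(s)>0$ for $s>0$. The monotonicity of $R$ and Lemma \ref{l:disp} show that the convergence is locally uniform, and that this remains true for the states in the middle of cascades.

Fix $s>0$ and let
\[
g(x)=\min_{s'\le s}\big(|x-\hat X(s')|-\hat R(s')\big),
\]
so that $\Sigma_s=\{g\le0\}$. Every $x\ne0$ with $g(x)=0$ lies on the boundary of an open ball contained in $\{g<0\}$. It is therefore not a Lebesgue density point of $\{g=0\}$, and this set is null. Let $\delta>0$. For large $L$ in the subsequence, every obstacle with $g(x_j/L)\le-\delta$ has been absorbed by time $Ls$. No obstacle with $g(x_j/L)\ge\delta$ has been absorbed by then, because the absorbed obstacles have radii $o(L)$. Since the configuration has density $\rho$, the measures $L^{-3}\sum v_j\delta_{x_j/L}$, summed over the absorbed obstacles, converge weakly to $\rho\one_{\Sigma_s}dx$. Their supports are uniformly bounded. We can therefore pass to the limit in the exact relations
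\[
V(s)=V_0+\sum v_j,\qquad V(s)X(s)=V_0X_0+\sum v_jx_j+e_1\int_0^sV(s')\,ds',
\]
in which the sums run over the obstacles absorbed by time $s$. This gives \eqref{cont}.
\end{proof}

\subsection{The continuum problem has a unique solution}

Problem \eqref{cont} has memory, since the ball gains nothing when it advances into a region that it has already swept. We control this effect through the running maximum of the support function. Recall that $q=\sqrt{1-\rho}$.

\begin{lemma}\label{l:uniq}
Every pair with the properties stated in Lemma \ref{l:comp} is given by
\[
\hat X(s)=\alpha s\,e_1,\qquad\hat R(s)=\beta s,\qquad\text{where}\quad
\alpha=\frac{(1+q)^2}{4q^2},\quad\beta=\frac{\rho}{4q^2}.
\]
\end{lemma}

\begin{proof}
We omit the hats. Let $\langle\cdot\rangle$ denote the average over $S^2$, and let
\[
P\theta(n)=\langle\theta\rangle+3\sum_{i=1}^3\langle\theta\,n_i\rangle\,n_i
\]
be the orthogonal projection of $L^2(S^2)$ onto the affine functions of $n=(n_1,n_2,n_3)$. Put
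\[
H_s(n)=X(s)\cdot n+R(s),\qquad\bar H_s(n)=\max_{s'\le s}H_{s'}(n).
\]

\emph{Step 1: an equation for the normal velocity.} Let $s>0$ be a point of differentiability of $(X,R)$, and let $w(n)=\dot X(s)\cdot n+\dot R(s)$. We examine $\Sigma_{s+\delta}\setminus\Sigma_s$ along the ray $x=X(s)+\tau n$, $\tau\ge0$, as $\delta\downarrow0$. The ball at time $s'$ lies in the half-space $\{x\cdot n\le H_{s'}(n)\}$. Hence the section of this set by the ray is contained in
\[
R(s)<\tau\le R(s)+\delta w_+(n)+o(\delta).
\]
If $H_s(n)=\bar H_s(n)$, the part $\tau>R(s)$ of the ray misses $\Sigma_s$. For $\tau\ge R(s)>0$ we also have $|x-X(s+\delta)|=\tau-\delta\dot X\cdot n+o(\delta)$. For these directions the section therefore contains
\[
R(s)<\tau\le R(s)+\delta w_+(n)-o(\delta).
\]
The error terms are uniform in $n$. Divide the length of the section by $\delta$, and let $\theta(n)$ be a weak-$*$ limit in $L^\infty(S^2)$ along a sequence $\delta\downarrow0$. Then
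\begin{equation}\label{flux}
w_+\one\{H_s=\bar H_s\}\le\theta\le w_+ .
\end{equation}
Differentiating \eqref{cont} in polar coordinates gives $\dot R=\rho\langle\theta\rangle$ and $\dot X=3\rho\langle\theta\,n\rangle+e_1$. Equivalently,
\begin{equation}\label{vel}
w=\rho P\theta+n_1 .
\end{equation}

\emph{Step 2: the candidate solution.} Let $w^*=\alpha n_1+\beta$ and $b=\beta/\alpha=(1-q)/(1+q)$. Then $\rho(1+b)^2=4b$ and $\alpha(1-b)^2=1$. Since $n_1$ is uniformly distributed on $[-1,1]$,
\[
\rho\langle w_+^*\rangle=\frac{\rho\alpha}4(1+b)^2=\beta,\qquad
3\rho\langle w^*_+n_1\rangle=\frac{\rho\alpha}4(1+b)^2(2-b)=\alpha-1 .
\]
Thus $w^*=\rho Pw_+^*+n_1$.

\emph{Step 3: comparison.} Subtract this identity from \eqref{vel} and take the scalar product with the affine function $z=w-w^*$. This gives
\[
\langle z^2\rangle=\rho\,\langle(\theta-w_+^*)z\rangle .
\]
We claim that, pointwise,
\[
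(\theta-w_+^*)z\le z^2+w_+^*(w-\theta).
\]
Where $w^*\le0$, either $\theta=0$ or $0\le\theta\le w\le z$, and the claim follows. Where $w^*>0$, the left side minus the right side equals $(\theta-w)w$, which is nonpositive because $0\le\theta\le w_+$.

The right derivative of $\bar H_s(n)$ with respect to $s$ is $w_+\one\{H_s=\bar H_s\}$. Using the claim and the lower bound in \eqref{flux}, we obtain for almost every $s$
\[
(1-\rho)\langle z^2\rangle\le\rho\,\big\langle w^*_+\,\partial_s(H_s-\bar H_s)\big\rangle .
\]
The functions $H$ and $\bar H$ are Lipschitz in $s$ and vanish at $s=0$. Hence
\[
(1-\rho)\int_0^s\langle z^2\rangle\,ds'\le\rho\,\big\langle w^*_+(H_s-\bar H_s)\big\rangle\le0 .
\]
Therefore $w=w^*$ at almost every time, which proves the lemma.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:growth}}

By Lemmas \ref{l:comp} and \ref{l:uniq}, $R(s)/s\to\beta$ and $Y(s)/s\to(\alpha-1)e_1$. It remains to substitute $s=Ut/\phi$ and $\rho=\phi M_1$, and to note that $\alpha-1=\beta(1+3q)/(1+q)$. \qed

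\appendix
\section{Technical results}

\begin{lemma}\label{l:lln}
If $M_1<\infty$, almost every configuration has density $\phi M_1$. In any configuration of finite density, each bounded set meets only finitely many obstacles, and \eqref{lln} holds.
\end{lemma}

\begin{proof}
If $Q$ has a vertex at the origin, then $\mu(LQ)$ is a compound Poisson process in the parameter $L^3|Q|$. The strong law gives the required limit almost surely, simultaneously for all such boxes with rational vertices. Inclusion--exclusion and monotonicity extend it to all boxes.

For the second assertion, fix $\delta>0$ and cover $B_L$ by a grid of cubes of side $\delta L$. Their number does not depend on $L$, and each has $\mu$-measure $(\rho+o(1))(\delta L)^3$. The cubes that meet the boundary of a convex set $E\subset B_L$ have total volume at most $C\delta L^3$. Letting $L\to\infty$ and then $\delta\to0$ proves the first part of \eqref{lln}. Taking $E$ to be a point shows that $r_j=o(|x_j|)$ as $|x_j|\to\infty$. An obstacle that meets $B_L$ satisfies $|x_j|\le L+r_j$, and the remaining claims follow.
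\end{proof}

In the next two lemmas $G$ may be any finite measure, and the suprema are over balls. We write $\mu^a=\sum_{v_j\le a}v_j\delta_{x_j}$ and $\rho_a=\phi\int_{v\le a}v\,G(dv)$.

\begin{lemma}\label{l:max}
There is a numerical constant $C$ such that, for all $a,L>0$,
\[
\EE\sup_{B\subset B_L}\big|\mu^a(B)-\rho_a|B|\big|^2\le C\phi L^3\int_{v\le a}v^2\,G(dv).
\]
\end{lemma}

\begin{proof}
We use the following maximal inequality \cite[Theorems 2.6.7 and 2.14.1]{VW}. If $z_1,z_2,\dots$ are independent and identically distributed, and $\mathcal G$ is a countable VC-subgraph class of measurable functions with envelope $\bar g$, then
\[
\EE\sup_{g\in\mathcal G}\Big|\sum_{i\le m}\big(g(z_i)-\EE g(z_1)\big)\Big|^2\le Cm\,\EE\bar g(z_1)^2,
\]
where $C$ depends only on the VC index. Balls in $\R^3$ form a VC class. Hence the functions $g_B(x,v)=v\one\{v\le a\}\one_B(x)$ form a VC-subgraph class whose index is bounded by a numerical constant \cite[Lemma 2.6.18]{VW}, with envelope $\bar g=v\one\{v\le a\}$. By pointwise approximation it suffices to use balls with rational centre and radius.

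The obstacles with centres in $B_L$ are $z_1,\dots,z_N$, where $N$ is Poisson with some mean $\Lambda$, and the $z_i$ are independent, identically distributed and independent of $N$. For $B\subset B_L$,
\[
\mu^a(B)-\rho_a|B|=\sum_{i\le N}\big(g_B(z_i)-\EE g_B(z_1)\big)+(N-\Lambda)\,\EE g_B(z_1).
\]
The supremum of the square of each term has mean at most $C\Lambda\,\EE\bar g(z_1)^2$, and $\Lambda\,\EE\bar g(z_1)^2=\phi|B_L|\int_{v\le a}v^2\,G(dv)$.
\end{proof}

The last lemma is a uniform version of the Marcinkiewicz--Zygmund strong law, proved by the usual truncation.

\begin{lemma}\label{l:mz}
If $M_{3/2}<\infty$, then almost surely $\sup_{B\subset B_L}\big|\mu(B)-\rho|B|\big|=o(L^2)$.
\end{lemma}

\begin{proof}
By monotonicity it suffices to take $L=2^k$, $k\ge1$. Set $a=L^2$. Since $\sum_k8^k\bar G(4^k)\le CM_{3/2}$, almost surely $\mu=\mu^a$ on $B_L$ for all large $k$. Moreover,
\[
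(\rho-\rho_a)L^3\le\phi L^2\int_{v>L^2}v^{3/2}\,G(dv)=o(L^2).
\]
Finally, by Lemma \ref{l:max},
\[
\sum_kL^{-4}\,\EE\sup_{B\subset B_L}\big|\mu^a(B)-\rho_a|B|\big|^2\le C\phi\sum_k2^{-k}\int_{v\le4^k}v^2\,G(dv)\le C\phi M_{3/2}.
\]
Hence $\sup_{B\subset B_L}|\mu^a(B)-\rho_a|B||=o(L^2)$ almost surely, and the lemma follows.
\end{proof}

\end{document}
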